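\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ECT}{\operatorname{ECT}}
\newcommand{\PHT}{\operatorname{PHT}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\cK}{\mathcal{K}}
\newcommand\define[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title[Finitely Many Directions Determine a Shape]{Finitely Many Directions Determine a Shape: \\ a Proof by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 55N31; Secondary: 52B45, 52C45}
\keywords{Euler characteristic transform, persistent homology, shape reconstruction}

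\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Curry, Mukherjee and Turner, which bounds the number of Euler curves or persistence diagrams needed to identify an unknown simplicial complex in $\R^d$.
The hypotheses are that each vertex is observable from a $\delta$-ball of directions and that no $\delta$-ball observes more than $k$ vertices.
Once the vertices are known, the Euler Characteristic Transform is a linear map on a finite-dimensional space, so that a dimension count selects the remaining directions.
The proof uses no inversion theorem, stability theorem or stratification of the sphere.
For fixed $d$, it also lowers the bound from the $2d$-th to the $(d+1)$-st power of $k/\delta^{d-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the problem of identifying a shape $K\subset\R^d$ from finitely many topological measurements.
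Each direction $v\in S^{d-1}$ filters $K$ by height.
The Euler characteristics of the sublevel sets form an \define{Euler curve}, and their homology is recorded by \define{persistence diagrams}.
Letting $v$ vary gives the Euler Characteristic Transform (ECT) and the Persistent Homology Transform (PHT) of Turner, Mukherjee and Boyer~\cite{TMB}.
Both are injective in every dimension, as was deduced in~\cite{CMT} and~\cite{GLM} from Schapira's inversion formula~\cite{Schapira}.

The main theorem of Curry, Mukherjee and Turner~\cite[Theorem 7.14]{CMT} is a finite form of this injectivity.
It concerns a class $\cK(d,\delta,k)$ of embedded simplicial complexes, recalled in Definition~\ref{defn:class}.
We may ask for the Euler curve, or the diagrams, in any direction, and later questions may depend on earlier answers.
The theorem says that
\begin{equation}\label{eq:Delta}
\Delta(d,\delta,k)=\bigl((d-1)k+1\bigr)\left(1+\frac{3}{\delta}\right)^d+O\left(\frac{d^{d+1}k^{2d}}{\delta^{2d(d-1)}}\right)
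\end{equation}
questions identify any shape in the class.

The only earlier proof that we know is the original one, which is surveyed in~\cite{OS} and reused in~\cite{FMMM}.
It begins by locating the vertices.
It then cuts the sphere by one hyperplane for each pair of vertices, counts the resulting chambers and samples each of them.
The transform is interpolated within the chambers, extended to their walls by the stability of persistence diagrams, and finally inverted by Schapira's formula.

We also begin with the vertices, but we replace all of the later steps.
The indicator functions of all complexes on $n$ given vertices lie in one vector space of dimension $O(n^{d+1})$, and the Euler curve in a fixed direction is a linear map on this space.
These maps have no common kernel (Proposition~\ref{prop:injective}), for a reason that comes down to separating a point from a simplex by a hyperplane.
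Each well-chosen direction therefore removes a dimension, and $O(n^{d+1})$ directions are enough (Corollary~\ref{cor:dimension}).
The outcome is Theorem~\ref{thm:main}, which gives~\eqref{eq:Delta} for both transforms, under the same hypotheses, as a consequence of the sharper bound
\[
\left(\frac{6k}{\sin^{d-1}(\delta/2)}\right)^{d+1}.
\]

Several ingredients come from earlier work, although we prove all of them here.
The plan of finding the vertices first and the packing estimate in Lemma~\ref{lem:net} are from~\cite{CMT}, as is the optional argument in Remark~\ref{rmk:two-rounds}.
To find the vertices we adapt a device of Belton et al.~\cite{Belton}, in which $d$ directions produce a grid of candidates and one more direction sifts it.
That device was designed for \emph{verbose} diagrams, which show every vertex in every direction; see also~\cite{FMMSW}.
Proposition~\ref{prop:injective} is a known statement: in convex geometry it says that a convex chain is determined by its support function~\cite{PK}.
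Our proof of it is a version of the classical argument that polarity preserves linear relations among convex sets; see~\cite{Lawrence} and~\cite[\S IV.1]{Barvinok}, and see~\cite{Gacias} for other links between support functions and the ECT.
The closest precedent for Corollary~\ref{cor:dimension} is a lemma of Fasy, Millman and Schenfisch~\cite{FMS}, who assume injectivity and spend one direction on each competing complex with the same vertices.
There can be exponentially many competitors, and it is linearity that reduces the cost to one direction for each possible simplex.

\section{Background on Euler Curves and Critical Values}

Throughout, a \define{complex} is a finite geometric simplicial complex in $\R^d$, and simplices are closed.
We use the same letter for a complex and for the union of its simplices, which is the \define{shape} that we wish to recover.
The vertices need not be in general position.
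For $v\in S^{d-1}$ and $t\in\R$ we put
\[
K_{v,t}=\{x\in K \mid v\cdot x\le t\}.
\]
The Euler curve $\ECT(K)(v)$ is the function $t\mapsto\chi(K_{v,t})$, and $\PHT(K)(v)$ is the list of persistence diagrams of this filtration, with coefficients in a field.

We need two standard facts.
In the first, a \define{polyhedron} is a finite union of compact convex polytopes, possibly empty.

\begin{lem}[Additivity]\label{lem:additive}
If polyhedra $P_1,\ldots,P_r\subset\R^d$ and real numbers $a_i$ satisfy $\sum_i a_i1_{P_i}=0$, then $\sum_i a_i\chi(P_i)=0$.
\end{lem}

\begin{proof}
Cut $\bigcup_iP_i$ into cells along all the hyperplanes used to define the polytopes, so that each $P_i$ is a subcomplex.
Choose a point $p_c$ in the relative interior of each cell $c$.
Then $\chi(P_i)=\sum_c(-1)^{\dim c}1_{P_i}(p_c)$, which is linear in $1_{P_i}$.
\end{proof}

\begin{defn}
An \define{Euler critical value} of $K$ in direction $v$ is a point where the Euler curve jumps.
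A \define{homological critical value} is a finite birth or death value of an off-diagonal point of $\PHT(K)(v)$.
\end{defn}

\begin{lem}[cf.~Lemma 2.3 of~\cite{BB}]\label{lem:critical}
Every critical value in direction $v$, of either kind, is the height $v\cdot x$ of a vertex $x$ of $K$.
Moreover, $\PHT(K)(v)$ determines $\ECT(K)(v)$.
\end{lem}

\begin{proof}
Let $L_t$ be the subcomplex of simplices whose vertices all have height at most $t$.
A point of $K_{v,t}$ has a positive barycentric coordinate at some vertex of $L_t$.
Shrinking its coordinates at the vertices outside $L_t$ to zero by a common factor, and renormalizing, does not increase its height.
This is a deformation retraction of $K_{v,t}$ onto $L_t$.
If no vertex has height in $(s,t]$, then $L_s=L_t$, so $K_{v,s}\hookrightarrow K_{v,t}$ is a homotopy equivalence.
This proves the first claim and shows that all bars have the form $[b,b')$.
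Counting the bars that contain $t$, with sign $(-1)^j$ in degree $j$, gives $\chi(K_{v,t})$.
\end{proof}

\section{Linearity and Injectivity on a Known Vertex Set}

In this section we fix a set $X\subset\R^d$ of $n$ points.
Let $V_X$ be the real vector space spanned by the indicator functions of all simplices with vertices in $X$.
A simplex has at most $d+1$ vertices, so
\[
\dim V_X\le N(n):=\sum_{j=1}^{d+1}\binom{n}{j}.
\]
If $K$ is a complex with vertices in $X$, then $1_K\in V_X$ by inclusion-exclusion, because a non-empty intersection of simplices of $K$ is again a simplex of $K$.

\begin{defn}
Let $f=\sum_i a_i1_{\sigma_i}\in V_X$, and write $\mu_i(u)=\min_{x\in\sigma_i}u\cdot x$ for $u\in\R^d$.
The \define{Euler curve of $f$} in direction $v$ is
\[
E_vf(t):=\sum_i a_i\,\chi\bigl(\sigma_i\cap\{x\mid v\cdot x\le t\}\bigr)=\sum_{i\,:\,\mu_i(v)\le t}a_i .
\]
\end{defn}

The two sums agree because a non-empty convex polytope has Euler characteristic $1$.
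A linear relation among indicator functions persists when all the sets are intersected with a half-space.
Lemma~\ref{lem:additive} therefore shows that $E_vf$ does not depend on how $f$ is written, so that $E_v$ is a linear map on $V_X$, and that $E_v1_K=\ECT(K)(v)$.

We now apply Lemma~\ref{lem:additive} again, this time in the space of linear functionals.

\begin{prop}\label{prop:injective}
If $f\in V_X$ and $E_vf=0$ for all $v\in S^{d-1}$, then $f=0$.
\end{prop}

\begin{proof}
Write $f=\sum_ia_i1_{\sigma_i}$.
Adding up the jumps of $E_uf$ in $[t,\infty)$ gives
\begin{equation}\label{eq:tail}
\sum_{i\,:\,\mu_i(u)\ge t}a_i=0
\end{equation}
for all unit vectors $u$ and all $t\in\R$.
In particular $\sum_ia_i=0$.
Thus~\eqref{eq:tail} holds for $u=0$, and by scaling it holds for every other $u\in\R^d$.

Fix $p\in\R^d$ and $R>0$, and consider the convex polytopes
\[
Q_i=\{u\in[-R,R]^d \mid u\cdot(x-p)\ge1\text{ for every vertex $x$ of }\sigma_i\}.
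\]
A point $u$ of the cube lies in $Q_i$ exactly when $\mu_i(u)\ge u\cdot p+1$, so~\eqref{eq:tail} gives $\sum_ia_i1_{Q_i}=0$.
If $p\in\sigma_i$, then $Q_i$ is empty.
If $p\notin\sigma_i$, then a hyperplane strictly separates $p$ from $\sigma_i$, so $Q_i$ is non-empty once $R$ is large.
For large $R$ we thus have $1_{\sigma_i}(p)=1-\chi(Q_i)$ for all $i$, and Lemma~\ref{lem:additive} yields
\[
f(p)=\sum_ia_i-\sum_ia_i\chi(Q_i)=0.\qedhere
\]
\end{proof}

\begin{cor}[Dimension Count]\label{cor:dimension}
There is a set of at most $N(n)$ directions, depending only on $X$, whose Euler curves determine the shape of any complex with vertices in $X$.
\end{cor}

\begin{proof}
Start with $W=V_X$.
While $W\ne0$, Proposition~\ref{prop:injective} provides a direction $v$ for which $E_v$ is non-zero on $W$; select $v$ and replace $W$ by $W\cap\ker E_v$.
The dimension drops each time, so at most $N(n)$ directions are selected.
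If $K$ and $L$ have the same Euler curves in these directions, then $1_K-1_L$ lies in the final $W$, which is zero.
\end{proof}

\section{Determining a Shape from Finitely Many Directions}

It remains to find the vertices, and only here do the geometric hypotheses enter.
Fix $d\ge2$, $k\ge1$ and a radius $0<\delta\le\pi$.
(For $d=1$ there are only two directions, and Proposition~\ref{prop:injective} shows that they suffice.)
We write $B(v,r)$ for the open ball in $S^{d-1}$ of angular radius $r$.
Closed or chordal balls of the same radius are larger, so using them would only shrink the class below.

We treat the two transforms together.
Let $\Crit(v)$ denote the set of Euler critical values of $K$ in direction $v$ when we are given Euler curves, and the set of homological critical values when we are given diagrams.
By Lemma~\ref{lem:critical}, this set is finite, and in either case querying $v$ reveals both $\Crit(v)$ and the Euler curve.

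\begin{defn}[\cite{CMT}, Section 7]\label{defn:class}
A vertex $x$ of $K$ is \define{observable} from $v$ if $v\cdot x\in\Crit(v)$.
The class $\cK(d,\delta,k)$ consists of the complexes in $\R^d$ such that
\begin{enumerate}
\item each vertex is observable from every direction in some ball of radius $\delta$;
\item for each ball of radius $\delta$, at most $k$ vertices are observable from some direction in that ball.
\end{enumerate}
\end{defn}

The parameter $k$ is called $k_\delta$ in~\cite{CMT}.
We do not know the balls in condition (1), so we prepare a list of smaller balls that serves for all of them.

\begin{lem}\label{lem:net}
There are $m\le 2d/\sin^{d-1}(\delta/2)$ balls $U_i=B(c_i,\eta)$, with $0<\eta\le\delta$, such that every ball of radius $\delta$ contains one of them.
\end{lem}

\begin{proof}
Let $c_1,\ldots,c_m$ be directions at pairwise distance at least $\delta$, and let $\omega_j$ be the volume of the unit ball in $\R^j$.
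The balls $B(c_i,\delta/2)$ are disjoint, and projection along $c_i$ shows that each has area at least $\omega_{d-1}\sin^{d-1}(\delta/2)$.
The sphere has area $d\omega_d\le2d\omega_{d-1}$, which gives the bound on $m$.
Now take $m$ maximal.
Every direction is then at distance less than $\delta$ from some $c_i$, and hence, by compactness, at distance at most $\delta-\eta$ for a fixed $\eta>0$.
The triangle inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:vertices}
The vertex set $X$ of any $K\in\cK(d,\delta,k)$ can be found using at most $(d+1)m$ directions, and $|X|\le km$.
\end{prop}

\begin{proof}
In each open set $U_i$ choose a basis $D_i$ of $\R^d$, and query these directions.
Since a point is determined by its inner products with a basis, the set
\[
G=\bigcup_{i=1}^m\{y\in\R^d\mid v\cdot y\in\Crit(v)\text{ for all }v\in D_i\}
\]
is finite.
By condition (1) and Lemma~\ref{lem:net}, each vertex is observable from every direction in some $U_i$, so $X\subseteq G$.

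Next choose $w_i\in U_i$ off the finitely many hyperplanes $(y-y')^\perp$, where $y\ne y'$ lie in $G$.
Query these directions, and put
\[
X_i=\{y\in G\mid w_i\cdot y\in\Crit(w_i)\}.
\]
Each vertex is observable from some $w_i$, and so lies in some $X_i$.
Conversely, if $y\in X_i$, then Lemma~\ref{lem:critical} gives a vertex $x\in G$ with $w_i\cdot x=w_i\cdot y$, and the choice of $w_i$ forces $y=x$.
Thus $X=\bigcup_iX_i$, and $|X_i|\le k$ by condition (2).
\end{proof}

The main theorem now follows by adding up the directions.

\begin{thm}\label{thm:main}
Put $A=k/\sin^{d-1}(\delta/2)$.
Every shape in $\cK(d,\delta,k)$ can be recovered from the values of its $\ECT$, or of its $\PHT$, in at most
\[
(6A)^{d+1}
\]
adaptively chosen directions, the class being defined by Euler or by homological critical values, respectively.
In particular, the number $\Delta(d,\delta,k)$ of directions in~\eqref{eq:Delta} suffices.
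\end{thm}

\begin{proof}
Find the vertex set $X$ by Proposition~\ref{prop:vertices}, and then query the directions of Corollary~\ref{cor:dimension}.
This determines the shape using at most $(d+1)m+N(n)$ directions, where $n=|X|\le km\le2dA$.
Since $A\ge1$ and $d(d+1)\le e^d$,
\[
(d+1)m+N(n)\le2d(d+1)A+\sum_{j=1}^{d+1}\frac{(2dA)^j}{j!}\le2e^d(2A)^{d+1}\le(6A)^{d+1}.
\]
Finally, $(6A)^{d+1}\le27\,d^{d+1}A^{2d}$ for $d\ge2$.
As $\sin(\delta/2)\ge\delta/\pi$, this is within the second term of~\eqref{eq:Delta}.
\end{proof}

Replacing $\sin(\delta/2)$ by $\delta$ makes the implied constant in~\eqref{eq:Delta} depend on $d$.
The same replacement is made in~\cite{CMT}, and up to that point our constant is absolute.

\begin{rmk}[Two Rounds of Questions]\label{rmk:two-rounds}
Our procedure has three rounds, while that of~\cite{CMT} has two, one for each term of~\eqref{eq:Delta}.
Their pigeonhole argument removes our middle round.
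Let $D_i\subset U_i$ consist instead of $(d-1)k+1$ directions, any $d$ of which are linearly independent.
Suppose that $v\cdot y\in\Crit(v)$ for all $v\in D_i$.
Then each $v\in D_i$ satisfies $v\cdot y=v\cdot x$ for one of the at most $k$ vertices $x$ observable from $U_i$.
Some $x$ occurs for $d$ directions, so $y=x$.
Hence $G=X$ after one round.

That round uses at most $((d-1)k+1)m\le2d^2A$ directions, so the total is still at most $(6A)^{d+1}$.
It also fits within the first term of~\eqref{eq:Delta}, because $m\le(1+3/\delta)^d$.
Indeed, the open Euclidean balls of radius $\rho=\sin(\delta/2)$ about the $c_i$ are disjoint and lie in a ball of radius $1+\rho$, so $m\le(1+1/\rho)^d$.
If $\delta\le2\pi/3$ then $\rho\ge\delta/3$, and otherwise $m\le2$.
\end{rmk}

One round is not enough in general, so the adaptive choice of directions is a necessary part of the statement.

\begin{ex}
Let $d\ge3$, $\delta\le\pi/2$ and $k\ge4$, and fix any finite set of directions.
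Choose points $a$ and $b$ that have different heights in each of them.
Then choose $a'$ very near $a$ and $b'$ very near $b$, with the four points affinely independent.
The shapes $[a,b]\cup[a',b']$ and $[a,b']\cup[a',b]$ are distinct, and both lie in $\cK(d,\delta,k)$ because each endpoint is observable from a hemisphere.
In each of the fixed directions, both filtrations consist of two contractible components born at the same two heights.
Their diagrams and Euler curves therefore agree.
\end{ex}

\section{Future Directions}

We close with two questions that the proof leaves open.

\begin{itemize}
\item Corollary~\ref{cor:dimension} credits each direction with removing one dimension, although an Euler curve can impose as many as $n$ linear conditions.
It also distinguishes all elements of $V_X$, most of which are not indicator functions of complexes.
What is the smallest exponent that can replace $d+1$ in Theorem~\ref{thm:main}?

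\item The kernel of $E_v$ depends only on how $v$ orders $X$, ties included.
The directions in Corollary~\ref{cor:dimension} can therefore be found by a finite computation that needs no queries.
We have not tried to make it efficient.
Can they be chosen quickly, and in a way that tolerates errors in the measured critical values?
\end{itemize}

\end{document}
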